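# The Number of Suspensions in James' Splitting of Stiefel Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbb F$ be $\mathbb R$, $\mathbb C$ or $\mathbb H$, of real dimension $d$. James proved that the Stiefel manifold of $k$-frames in $\mathbb F^n$ retracts onto its stunted quasi-projective space after sufficiently many suspensions, and asked how many are needed. We show that the least number which suffices for all $n$ is $2dk-O(\log k)$, and that it is exactly $2d(k-1)-d+1$ when $k-1$ is a power of 2. Over $\mathbb C$ and $\mathbb H$ the same holds for each individual $n\ge 14k$.

*Key words:* Stiefel manifolds; stable splittings; equivariant $K$-theory; quadratic construction

*2020 Mathematics Subject Classification:* 55P40; 55P42; 55N15; 57T20

## 1 Introduction

The Stiefel manifold $O_{n,k}$ of orthonormal $k$-frames in $\mathbb F^n$ contains the stunted quasi-projective space $Q_{n,k}$ as a subcomplex. In 1959 James proved that $\Sigma^rQ_{n,k}$ is a retract of $\Sigma^rO_{n,k}$ for large $r$ (cf. [J1]). We write $r_{\mathbb F}(n,k)$ for the least such $r$. The problem of finding this number goes back to James (cf. [J3, CP]).

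Later work went in two directions. On the stable side, Miller [M] split $O_{n,k}$ into a wedge of Thom spaces, the first of which is $Q_{n,k}$. Further constructions and refinements were given by Crabb [C2], Kitchloo [K] and Schwede [S]. On the unstable side, the closest earlier work is that of Cohen and Peterson [CP]. Their homological lower bounds show that no fixed number of suspensions works for all $n$ and $k$. To our knowledge, the asymptotic value has not been determined.

In this paper we show that the number of suspensions is asymptotically the embedding dimension of $\mathbb FP^{k-1}$. Put $\ell=k-1$, and let $\alpha(\ell)$ be the number of ones in its binary expansion. For all $n\ge14k$ we prove
$$4\ell-2\alpha(\ell)+1\le r_{\mathbb C}(n,k)\le4\ell-1,\qquad 8\ell-2\alpha(\ell)-1\le r_{\mathbb H}(n,k)\le8\ell-3.$$
Over $\mathbb R$ we show that $\max_n r_{\mathbb R}(n,k)=2k-O(\log k)$, and that this maximum is $2\ell$ when $\ell$ is a power of 2. The full statement is Theorem 4.8. We do not find every value of $r_{\mathbb F}(n,k)$: a logarithmic gap remains for general $k$, and our lower bounds do not cover $n<14k$.

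The argument has two parts. First, a retraction which exists after $r$ suspensions must commute with the $C_2$-equivariant diagonal, once both are multiplied by the $r$-th power of the Euler class of the sign representation. We compute the diagonal in a range, and deduce that a certain transfer map would be highly divisible by this Euler class (Theorem 3.3). Second, we show that this divisibility fails. The use of the equivariant diagonal as an obstruction to desuspension, and its relation to double points, come from [C1, KS, CR]. The Euler class calculations are versions of those in the non-embedding theorem of Atiyah and Hirzebruch [AH] and the non-immersion theorem of Davis [D].

Section 2 recalls Miller's filtration and the quadratic construction, and gives the upper bound. Section 3 treats the diagonal. The lower bounds are proved in Section 4, and Section 5 lists consequences and examples.

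Throughout, $k\ge2$, $\ell=k-1$, $m=n-k$ and $d=\dim_{\mathbb R}\mathbb F$. We write $\{-,-\}$ for stable homotopy classes and $\nu_2$ for the 2-adic valuation. Complex $K$-theory and $BP$ are localized at 2. The homology of a Thom space or smash product is reduced.

## 2 Preliminaries

### 2.1 Miller's filtration

**Definition 2.1.** Let $X=O_{n,k}$ be the space of linear isometries $\varphi:\mathbb F^k\to\mathbb F^k\oplus\mathbb F^m$, based at the inclusion $\iota$. Put $V(\varphi)=\ker(\varphi-\iota)^\perp\subset\mathbb F^k$ and
$$X_j=\{\varphi:\dim V(\varphi)\le j\}.$$
Then $Q=Q_{n,k}$ is $X_1$.

**Theorem 2.2** ([M]). *The map $\varphi\mapsto V(\varphi)$ identifies $X_j\setminus X_{j-1}$ with the smooth vector bundle $\mathfrak u(V)\oplus\operatorname{Hom}(V,\mathbb F^m)$ over the Grassmannian of $j$-planes $V\subset\mathbb F^k$. Here $\mathfrak u(V)$ denotes the skew-adjoint endomorphisms. The filtration splits stably.*

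Let $P=\mathbb FP^\ell$, with tautological line $L$ and tangent bundle $\tau$. Let $G$ be the Grassmannian of 2-planes in $\mathbb F^k$. Then $Q=P^\xi$ and $T:=X_2/X_1=G^\eta$, where
$$\xi=\mathfrak u(L)\oplus\operatorname{Hom}(L,\mathbb F^m),\qquad \eta=\mathfrak u(V)\oplus\operatorname{Hom}(V,\mathbb F^m).$$
Apart from the base points, the cells have the following dimensions:
$$Q:\ dj-1\quad(m+1\le j\le n),\qquad T:\ dp-2\quad(2m+3\le p\le2n-1).\tag{2.1}$$
Every cell of $X$ outside $Q$ has dimension at least $d(2m+3)-2$.

**Lemma 2.3.** *If $v\in\mathbb F^k$ satisfies $\varphi v=-v$ or $\varphi v\in\mathbb F^m$, then $v\in V(\varphi)$.*

*Proof.* If $\varphi u=u$, then $\langle u,v\rangle=\langle u,\varphi v\rangle$. The right side is $-\langle u,v\rangle$ in the first case and 0 in the second. ∎

The same computation applies to 1-jets of curves in a stratum $X_j\setminus X_{j-1}$. We use this to check transversality.

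### 2.2 The upper bound

**Theorem 2.4** (cf. [J2]). *$\mathbb FP^\ell$ embeds smoothly in $\mathbb R^{2d\ell-d+1}$. For odd $\ell>1$, $\mathbb CP^\ell$ embeds smoothly in $\mathbb R^{4\ell-3}$.*

The next construction is the usual Pontryagin–Thom form of the splitting (cf. [M, C2]), with the suspensions counted.

**Proposition 2.5.** *If $P$ embeds smoothly in $\mathbb R^e$, then $r_{\mathbb F}(n,k)\le e$ for all $n\ge k$.*

*Proof.* Stereographic projection $\operatorname{st}$ from $\iota|_L$ identifies the sphere of isometries $L\to\mathbb F^n$ with the one-point compactification of $(\tau\oplus\xi)_L$. It sends $-\iota|_L$ to 0 and fixes every isometry $L\to\mathbb F^m$.

Let $\nu$ be the normal bundle of $P$. Using the collapse $S^e\to P^\nu$, define
$$\rho_0:\ X\wedge S^e\to X\wedge P^\nu\to P^{\nu\oplus\tau\oplus\xi}=\Sigma^eQ,\qquad(\varphi,L,v)\mapsto\big(L,v,\operatorname{st}(\varphi|_L)\big).$$
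In $\Sigma^eQ$, the preimage of the zero section is given by $v=0$ and $\varphi|_L=-\iota|_L$. By Lemma 2.3, $\varphi$ is then the reflection in $L$. So the preimage is a section of $\xi\oplus\mathbb R^e$, and it maps identically to $P$.

This description also holds to first order, so $\rho_0|\Sigma^eQ$ is transverse to the zero section. It is therefore homotopic to the map induced by an automorphism of $\xi\oplus\mathbb R^e$. Thus the cofibration $\Sigma^eQ\subset\Sigma^eX$ has a left homotopy inverse, and hence a retraction. ∎

### 2.3 The quadratic construction

Let $\sigma$ be the sign representation of $C_2$, and let $a:S^0\to S^\sigma$ be the inclusion. The group $C_2$ acts on squares by interchanging the factors.

**Definition 2.6.** For $l\in\mathbb Z$, let $D_l=(S^{l\sigma}\wedge Q\wedge Q)_{hC_2}$. This is the Thom spectrum of $\gamma_l=(\xi\times\xi)\oplus l\sigma$ over $W=(P\times P)_{hC_2}$.

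The induced map $a:D_l\to D_{l+1}$ is rationally zero, because $S^0\to S^\sigma$ is nonequivariantly null. The cells of $Q$ give a filtration of $D_l$ with quotients
$$\Sigma^c\mathbb RP^\infty_{c+l}\qquad\text{and}\qquad S^{c+c'+l}\quad(c'<c).\tag{2.2}$$
Here $c,c'$ run over the dimensions of the cells of $Q$, and $\mathbb RP^\infty_p$ has its bottom cell in dimension $p$.

Let $Z$ be a spectrum with $C_2$-action. Composing a map $f:Y\to Z_{hC_2}$ with the norm $Z_{hC_2}\to Z^{hC_2}$ gives an equivariant map $\operatorname{Nm}(f):Y\to Z$.

**Lemma 2.7.** *If $\operatorname{Nm}(f)$ is equivariantly null on $S(N\sigma)_+\wedge Y$, then $f$ factors through $a^N:(S^{-N\sigma}\wedge Z)_{hC_2}\to Z_{hC_2}$.*

*Proof.* Take homotopy orbits in the cofibre sequence
$$S^{-N\sigma}\wedge Z\to Z\to F(S(N\sigma)_+,Z).$$
The norm is natural. It is an equivalence for the third term, since $S(N\sigma)$ is a finite free complex. So the image of $f$ in the homotopy orbits of that term is zero. ∎

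In the real case we also use Lin's theorem and the rank two case of the Conner–Floyd conjecture.

**Theorem 2.8** ([L]; cf. [NS, Theorem III.1.7]). *For a finite spectrum $Y$,*
$$\operatorname{holim}_N(S^{-N\sigma}\wedge Y\wedge Y)_{hC_2}\simeq\Sigma^{-1}Y^\wedge_2.$$

**Theorem 2.9** ([RW, Mi]). *The annihilator in $BP_*$ of the generator of $BP_2(\mathbb RP^\infty\wedge\mathbb RP^\infty)=\mathbb Z/2$ is $(2,v_1)$.*

## 3 The equivariant diagonal

Let $\Phi\subset P\times P$ be the manifold of ordered pairs of orthogonal lines. It has dimension $d(2k-3)$. The inclusion $\Phi\subset(P\times P)\setminus\Delta$ is a homotopy equivalence, as one sees fibrewise over the first factor. Put $B=\Phi/C_2$. There is a natural map $B\to W$, and taking spans gives a fibre bundle $\pi:B\to G$. We denote its vertical tangent bundle by $T_\pi$.

**Definition 3.1.** A *framing* is a stable isomorphism $\pi^*\eta\cong T_\pi\oplus\gamma_0$ over $B$. It determines a stable map
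$$t:\ T=G^\eta\longrightarrow B^{\pi^*\eta-T_\pi}\simeq B^{\gamma_0}\longrightarrow D_0,$$
where the first arrow is the Umkehr map of $\pi$.

From now on we assume $n\ge4k$ and put
$$N=d(n-4k+3),\qquad S=S(N\sigma).$$
Let $q:X_2\to T$ be the quotient map, and let $\Delta:X_2\to X\wedge X$ be the reduced diagonal.

**Proposition 3.2.**

1. *The reduced diagonal $\Delta_Q:Q\to Q\wedge Q$ is equivariantly null on $S_+\wedge Q$.*
2. *There is a framing for which $(\rho_0\wedge\rho_0)\Delta$ and $\operatorname{Nm}(tq)$ are stably equivariantly homotopic on $S_+\wedge X_2$.*

*Proof.* Let $\Omega$ be the space of isometries $\omega:\mathbb F^k\to\mathbb F^m$, with involution $\omega\mapsto-\omega$. It is $(d(m-k+1)-2)$-connected, while $\dim(S\times\Phi)=d(m-k)-1$. So there are equivariant maps $S\to\Omega$ and $\Phi\to\Omega$, and the two resulting maps $S\times\Phi\to\Omega$ are equivariantly homotopic.

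For $\omega\in\Omega$ and $s\ge0$, translate the fibre of $\xi\times\xi$ over $(L_1,L_2)$ by $(-s\omega|_{L_1},\,s\omega|_{L_2})$. This gives an equivariant deformation of the identity of $Q\wedge Q$, parametrized by $\Omega$. As $s\to\infty$ it carries the image of $\Delta_Q$ uniformly to the base point. This proves (1).

For (2), let $f_\omega$ be $(\rho_0\wedge\rho_0)\Delta$ followed by the translation with $s=1$. The preimage of the zero section under $f_\omega$ consists of the triples $(\varphi,L_1,L_2)\in X_2\times P\times P$ with
$$\varphi|_{L_1}=\omega|_{L_1},\qquad\varphi|_{L_2}=-\omega|_{L_2}.\tag{3.1}$$
For $v_i\in L_i$ these equations give $\langle v_1,v_2\rangle=-\langle v_1,v_2\rangle$, so $L_1\perp L_2$. By Lemma 2.3, $V(\varphi)=L_1\oplus L_2$, and (3.1) then determines $\varphi$. Conversely, every orthogonal pair gives a solution. The preimage is therefore a copy of $\Phi$, lying over the open stratum $X_2\setminus X_1$.

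Applied to 1-jets, the same argument shows that the kernel of the linearized equations is the tangent space of $\Phi$. Since
$$\dim\Phi=\dim(X_2\setminus X_1)-2\operatorname{rank}\xi,$$
the map $f_\omega$ is transverse to the zero section. Its derivative gives an equivariant stable isomorphism
$$TG\oplus\eta\cong T\Phi\oplus(\xi\times\xi)\qquad\text{over }\Omega\times\Phi.\tag{3.2}$$

Now pull back along $S\to\Omega$. Our map on $S_+\wedge X_2$ is the Pontryagin–Thom map of the free $C_2$-manifold $S\times\Phi$, equipped with its maps to $S\times(X_2\setminus X_1)$ and $P\times P$ and with the isomorphism (3.2). Its stable class depends only on the homotopy classes of these data.

Deform the map to $X_2\setminus X_1$ linearly into the zero section $G$. Next use the homotopy from the first paragraph to deform (3.2) to an isomorphism which does not depend on the point of $S$. This isomorphism descends to a framing over $B$. The Pontryagin–Thom map is now the restriction to $S_+\wedge X_2$ of
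$$X_2\xrightarrow{q}T\to\Phi^{\xi\times\xi}\to Q\wedge Q,$$
where the middle arrow is the equivariant Umkehr map of $\Phi\to G$. On a free $C_2$-space the norm is the transfer of the double covering, so this composite is $\operatorname{Nm}(tq)$. ∎

We fix this framing. Nothing below depends on knowing it explicitly.

**Theorem 3.3.** *If $r\ge r_{\mathbb F}(n,k)$, then $a^rt=a^Ng$ for some $g\in\{T,D_{r-N}\}$.*

*Proof.* Let $\rho:\Sigma^rX\to\Sigma^rQ$ be a retraction. As a map of spaces it commutes with diagonals. The diagonal of $S^r$ is the $r$-fold suspension of $a^r$. So we have an equality of equivariant stable maps
$$a^r(\rho\wedge\rho)\Delta=a^r\Delta_Q\,\rho:\ X_2\to S^{r\sigma}\wedge Q\wedge Q.\tag{3.3}$$
By Proposition 3.2(1), the right side vanishes on $S_+\wedge X_2$.

The cells of $X\wedge X$ outside $Q\wedge Q$ have dimension at least $d(3m+4)-3$. The complex $S_+\wedge X_2$ is free away from its base point and has the smaller dimension $d(3m-k+2)-3$. Hence on $S_+\wedge X_2$ the map $\Delta$ compresses equivariantly to a map $\delta$ into $Q\wedge Q$.

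Since $\rho$ is a retraction, (3.3) says that $a^r\delta=0$. So $a^r\Delta$ vanishes on $S_+\wedge X_2$, and so does $a^r(\rho_0\wedge\rho_0)\Delta$. By Proposition 3.2(2) and Lemma 2.7, $a^rtq$ factors through $a^N$. It remains to compose with a stable section of $q$, which exists by Theorem 2.2. ∎

## 4 Lower bounds

We contradict the conclusion of Theorem 3.3 in the following steps.

1. Over $\mathbb C$ and $\mathbb H$, we detect $a^rt$ in $K$-homology for $r$ close to $2d\ell$ (Proposition 4.2).
2. We use an Adams operation to show that $a^Ng$ is zero in $K$-homology (Proposition 4.3).
3. Over $\mathbb R$, we carry out both steps in mod 2 cohomology (Proposition 4.4).
4. To get the real asymptotics for every $k$, we detect $a^rt$ in $BP$-homology and apply Theorem 2.8 (Propositions 4.6 and 4.7).

### 4.1 The Euler class in $K$-theory

In Sections 4.1 and 4.2, $\mathbb F$ is $\mathbb C$ or $\mathbb H$. Let $H=\sigma\otimes\mathbb C$. Under the Thom isomorphism for $H\cong2\sigma$, the map $a^2$ becomes multiplication by $1-H$. Note that $(1-H)^2=2(1-H)$. For odd $c$ and $p$ we have
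$$K_0(\Sigma^c\mathbb RP_p^\infty)=\mathbb Z/2^\infty,\qquad K_1(\Sigma^c\mathbb RP_p^\infty)=0.\tag{4.1}$$
Put $s_{\mathbb C}=2\ell-\alpha(\ell)$ and $s_{\mathbb H}=4\ell-\alpha(\ell)-1$.

**Lemma 4.1** (cf. [AH]). *For $s=s_{\mathbb F}$ we have $(1-H)^s\ne0$ in $K^0(B)$.*

*Proof.* The normal bundle $\tau\otimes\sigma$ of the diagonal $i:P\to P\times P$ has an equivariant Thom class. Over $\mathbb C$ it is a complex bundle. Over $\mathbb H$ it is equivariantly spin, because $\tau$ is spin and $-1$ lifts to an involution in $\operatorname{Spin}(4\ell)$. Let $E\in K(P)$ be the value of its Euler class at $H=-1$. Then $E$ is the total exterior power of $\tau^*$ in the first case. In the second it is, up to sign, the spinor bundle of $\tau$.

Suppose $(1-H)^s$ vanishes in $K^0(B)=K^0_{C_2}((P\times P)\setminus\Delta)$. Then
$$(1-H)^s=i_!(y_0+y_1H),\qquad y_0,y_1\in K(P).$$
Nonequivariantly $i_!$ is injective, since $i$ is a section of a projection. Forgetting the action therefore gives $y_1=-y_0$. Restricting to the diagonal and setting $H=-1$ gives $2^s=2Ey_0$. So $2^s/(2E)$ is 2-integral.

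Over $\mathbb C$ we have $K(P)=\mathbb Z_{(2)}[z]/(z^k)$ with $z=L-1$, and $2E=(2+z)^k$. The coefficient of $z^\ell$ in $1/(2E)$ is $\pm2^{-2\ell-1}\binom{2\ell}{\ell}$. Since $\nu_2\binom{2\ell}{\ell}=\alpha(\ell)$, we get $s\ge2\ell+1-\alpha(\ell)$.

Over $\mathbb H$ we have $K(P)=\mathbb Z_{(2)}[z]/(z^k)$, where $z=L-2$ and $L$ is viewed as a complex 2-plane bundle. As real bundles, $\tau\oplus\mathfrak u(L)\oplus\mathbb R\cong kL$. The spinor bundles of $L$ and of $\mathfrak u(L)\oplus\mathbb R$ have classes $4+z$ and $2(2+z)$. Hence
$$\pm\frac1{2E}=\frac{2+z}{(4+z)^{k}}=(4+z)^{-\ell}-2(4+z)^{-\ell-1}.$$
The coefficient of $z^{\ell-1}$ is $\pm4^{-2\ell}\binom{2\ell}{\ell}/(2\ell-1)$, so $s\ge4\ell-\alpha(\ell)$. Both inequalities contradict $s=s_{\mathbb F}$. ∎

**Proposition 4.2.** *For $s=s_{\mathbb F}$, the map $a^{2s}t$ is nonzero on $K_0$.*

*Proof.* The manifold $G$ is simply connected and $H^3(G;\mathbb Z)=0$. So the bundle $\eta\oplus TG$, which has even rank, has a $K$-theory Thom class. By Atiyah duality [A] we obtain a class
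$$[T]\in K_0(T)\cong K^0(G^{-\eta-TG}).$$
The Umkehr map is dual to $\pi^*$, so it sends $[T]$ to a Thom class in $K^0(B^{-\gamma_0-TB})$. Applying $a^{2s}$ gives a unit times $(1-H)^s$ in $K_0(B^{\gamma_{2s}})\cong K^0(B)$. This is nonzero by Lemma 4.1.

The cofibre of $B^{\gamma_{2s}}\to D_{2s}$ is the Thom spectrum of
$$\xi\oplus\big((\xi\oplus\tau\oplus\mathbb R^{2s})\otimes\sigma\big)$$
over $P\times BC_2$. The rank of $\xi$ is odd, and $P$ has only even cells. So the cofibre has a finite filtration with quotients as in (4.1), and its $K_1$ vanishes. Hence $K_0(B^{\gamma_{2s}})\to K_0(D_{2s})$ is injective. ∎

### 4.2 Adams operations

The next proof compares eigenvalues in dimensions near $dn$ and $2dn$, in the spirit of [AA].

**Proposition 4.3.** *Let $n\ge14k$, and let $r\ge0$ be even. For every $g\in\{T,D_{r-N}\}$, the map $a^Ng$ is zero on $K_0$.*

*Proof.* Put $l=r-N+2$, which is even. Let $A$ be the torsion subgroup of $K_0(D_l)$. The homomorphism $f=(a^2g)_*$ takes $K_0(T)$ into $A$ and commutes with the stable Adams operation $\psi=\psi^3$. Since $(1-H)^{N/2}=2^{N/2-1}(1-H)$, it suffices to show that $2^{N/2-1}f=0$.

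By (4.1), all the quotients (2.2) have $K_1=0$. The spheres contribute no torsion. So $A$ has an increasing filtration $A_j$, $m+1\le j\le n$, in which $A_j/A_{j-1}$ embeds in $K_0(\Sigma^c\mathbb RP^\infty_{c+l})$ for $c=dj-1$. Here $c+l$ is odd and positive, so this group is a quotient of $K_0(\Sigma^c\mathbb RP^\infty)$.

The operation $\psi$ is the identity on $\widetilde K^0(\mathbb RP^{2i})$ for every $i$. By universal coefficients it is the identity on $K_{-1}(\mathbb RP^\infty)$. Hence it acts on $A_j/A_{j-1}$ by $3^{1-dj/2}$. By (2.1), the skeleta of $T$ give a filtration $F_p$ of $K_0(T)$ with $\psi=3^{1-dp/2}$ on $F_p/F_{p-1}$.

Filter $\operatorname{Hom}(K_0(T),A)$ by the subgroups of maps which send $F_p$ into $A_{p-h}$ for all $p$. Conjugation by $\psi$ acts on the $h$-th quotient by $3^{dh/2}$. Only the $3k-4$ integers $n-2k+3\le h\le n+k-2$ occur. Since $f$ is invariant, it is annihilated by
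$$\prod_h\big(3^{dh/2}-1\big).$$

We have $\nu_2(3^{dh/2}-1)\le\nu_2(h)+1+d/2$. The values of $h$ are consecutive and less than $2n$, so $\sum_h\nu_2(h)\le3k-4+\log_2(2n)$. The valuation of the product is thus at most $\frac{3d}2(3k-4)+\log_2(2n)$. This is less than $N/2-1$, because
$$\frac N2-\frac{3d}2(3k-4)=\frac d2(n-13k+15)\ge\frac n{14}+15>1+\log_2(2n).\qquad∎$$

### 4.3 The real case modulo 2

In Sections 4.3 and 4.4, $\mathbb F=\mathbb R$. Let $\mathfrak p$ be the 2-plane bundle over $G$ of traceless symmetric endomorphisms of $V$. Taking eigenlines identifies its sphere bundle with $\Phi$ and its projective bundle with $B$. The tautological line over $B$ is $\sigma$.

**Proposition 4.4.** *Let $2^j$ be the least power of 2 exceeding $\ell$, and put $r=2^j-1$.*

1. *The map $a^rt$ is nonzero in mod 2 cohomology.*
2. *Suppose $n\ge14k$ and $[n-2k,n+k]$ contains no power of 2. Then $a^Ng$ is zero in mod 2 cohomology for every $g\in\{T,D_{r-N}\}$.*

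*Proof.* (1) Put $w=w_1(\sigma)$. The splitting principle gives $w_1(\mathfrak p)=w_1(V)$ and $w_2(\mathfrak p)=0$, so $w^2=w_1(V)w$ on $B$. Hence $a^rt$ pulls the Thom class of $D_r$ back to $\pi_!(w^r)=w_1(V)^{r-1}$ times the Thom class of $T$.

Let $x_1,x_2$ generate $H^*(P\times P;\mathbb Z/2)$. The hypersurface $\Phi$ is dual to $x_1+x_2$, and $w_1(V)$ pulls back to $x_1+x_2$ on $\Phi$. So pulling $w_1(V)^{r-1}$ back to $\Phi$ and pushing it forward to $P\times P$ gives $(x_1+x_2)^r$. This contains the nonzero monomial $x_1^{2^{j-1}}x_2^{2^{j-1}-1}$.

(2) Put $l=r-N+1$. Multiplication by $w$ kills the image of the transfer. So $(ag)^*$ factors through the quotient of $H^*(D_l)$ by that image. As a module over the Steenrod algebra, this quotient is filtered by the modules $H^*(\Sigma^c\mathbb RP^\infty_p)$ with $m\le c\le n-1$ and $p=c+l$. Since $r\le2k-3$, we have $1\le p\le6k-6$.

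Suppose $i\ge2p$ and $i+1$ is not a power of 2. Let $2^b$ be the least power of 2 absent from the binary expansion of $i$. Then $2^b\le i/2$, and $x^i=Sq^{2^b}x^{i-2^b}$ in $H^*(\mathbb RP^\infty_p)$. Our module is therefore generated in degrees $c+i$ for which $i<2p$ or $i+1$ is a power of 2.

If $H^{c+i}(T)\ne0$, then (2.1) gives $n-2k+2\le i\le n+k-3$. The hypotheses exclude both kinds of generator from this range. So $(ag)^*=0$. ∎

### 4.4 The real case in $BP$-homology

Let $b$ be the least power of 2 with $b\ge2\log_2k+4$. Let $\kappa$ be the largest multiple of $b$ with $2\kappa\le k$, and put $M=\kappa-b$. Then
$$4M>2k-8b>2k-32\log_2k-64.\tag{4.2}$$
We assume $M>0$ and write $\alpha=\alpha(M)$, so that $b\ge2\alpha+4$. Put
$$R=BP^*[[y,y']]\big/\big([2](y),[2](y'),y^\kappa,y'^\kappa\big),\qquad\mathfrak m=(y,y').$$
The following calculation is modelled on [D].

**Lemma 4.5.** *There are a monomial $\mu$ and a homogeneous polynomial $\chi\in\mathbb Z[y,y']$ of degree $2\kappa-3$ such that*
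$$\mu\,(y-y')^{2M+1}\equiv v_2^\alpha\chi\pmod{\mathfrak m^{2\kappa-2}}$$
*in $R$, and $(y+y')\chi=(yy')^{\kappa-1}$ in $\mathbb F_2[y,y']/(y^\kappa,y'^\kappa)$.*

*Proof.* Write $[2](y)=yg(y)$, where $g(y)=2+g_1y+g_2y^2+\cdots$. Here $g_1$ is a unit times $v_1$, $g_2$ is a multiple of $v_1^2$, and $g_3\equiv v_2$ modulo $(2,v_1)$. The annihilator $J\subset R$ of $yy'(y-y')$ contains the two power series
$$\frac{g(y)-g(y')}{y-y'}=g_1+\cdots,\qquad\frac{yg(y')-y'g(y)}{y-y'}=2-g_2yy'-g_3yy'(y+y')-\cdots.$$
So in $R/J$ we have $2,v_1\in\mathfrak m$, and then
$$2\equiv v_2\,yy'(y+y')\pmod{\mathfrak m^4}.\tag{4.3}$$

Expand $(y-y')^{2M}$. The terms in $y^{M+j}y'^{M-j}$ with $|j|\ge b$ vanish. For $0<|j|<b$, the fact that $b$ divides $M$ gives
$$\nu_2\binom{2M}{M+j}=\alpha+\nu_2(M)-\nu_2(j)>\alpha.$$
By (4.3), only the middle term survives modulo $J+\mathfrak m^{2M+3\alpha+1}$. Multiplying by $yy'(y-y')$, we obtain in $R$
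$$yy'(y-y')^{2M+1}\equiv v_2^\alpha\chi_0\pmod{\mathfrak m^{2M+3\alpha+4}},$$
where $\chi_0$ is an odd multiple of $(yy')^{M+\alpha+1}(y+y')^\alpha(y-y')$.

Modulo 2, the polynomial $(y+y')\chi_0$ contains $y^{M+2\alpha+3}y'^{M+\alpha+1}$. This monomial divides $(yy')^{\kappa-1}$. Let $\mu_0$ be the quotient, and take $\mu=\mu_0yy'$ and $\chi=\mu_0\chi_0$. ∎

**Proposition 4.6.** *If $m$ is even, then $a^{4M+2}t\ne0$.*

*Proof.* We restrict $t$ to the part of $T$ lying over the planes in $\mathbb R^{2\kappa}\subset\mathbb R^k$. In this proof $P$, $G$, $\Phi$, $B$ and $T$ refer to $\mathbb R^{2\kappa}$. Put $s=2M+1$.

The bundle $L_1\oplus L_2$ over $W$ has the signed permutation matrices as its structure group. Let $\Gamma\cong C_2\times C_2$ be the subgroup generated by $-1$ and the transposition. On the corresponding double cover of $W$ the bundle splits as $A\oplus A'$, with $A\otimes A'=\sigma$.

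Over $B$, the lines $A$ and $A'$ are the two bisectors of $L_1$ and $L_2$. So the pair $(A,A')$ identifies the double cover of $B$ with $\Phi$. Its map to $B\Gamma$ is the inclusion $\Phi\subset P\times P\subset\mathbb RP^\infty\times\mathbb RP^\infty$. Following $a^{2s}t$ by the transfer and the map to $B\Gamma$, we get
$$T\longrightarrow\Phi^{\gamma_0}\xrightarrow{a^{2s}}\Phi^{\gamma_{2s}}\longrightarrow B\Gamma^{m(A\oplus A')\oplus2s\sigma}.\tag{4.4}$$
The first arrow is the Umkehr map of $\Phi\to G$. The bundle on the right is complex, since $m$ is even.

Let $y$, $y'$ and $x$ be the $BP$ Euler classes of the complexifications of $A$, $A'$ and $\sigma$. Then $x$ is a unit times $y-y'$.

We have $TG\oplus(V\otimes V)\cong2\kappa V$ and $V\otimes V\cong\mathbb R\oplus\mathfrak p\oplus\mathfrak u(V)$. Therefore
$$-\eta-TG=\mathbb R+\mathfrak p-(m+2\kappa)V.$$
The last summand is complex, so duality identifies $BP_*(T)$ with $BP^*(G^{\mathfrak p})$, up to regrading. Let $\theta\in BP_*(T)$ correspond to the image of $y$ under the connecting map $BP^*(\Phi)\to BP^{*+1}(G^{\mathfrak p})$ of the sphere bundle of $\mathfrak p$.

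We compute the image of $\theta$ under (4.4). The first arrow is dual to pullback to $\Phi$. There $\mathfrak p$ splits as $\mathbb R\oplus\sigma$, and the two unit vectors of $\mathbb R$ correspond to $(A,A')$ and $(A',A)$. The first factor $a$ restricts a class on $\Phi^{\mathbb R\oplus\sigma}$ to $\Phi^{\mathbb R}$. By naturality of the connecting map, it turns $\theta$ into $\pm(y-y')$. The next $2s-2$ factors multiply this by $x^{s-1}$.

The last factor $a$ restricts the class to the zero set $Y\subset\Phi$ of a transverse section of $\sigma$. The manifold $\Phi$ is itself the zero set in $P\times P$ of a transverse section of $\sigma$. So $Y$ is a stably complex manifold of dimension $4\kappa-4$, dual to $x$ in $P\times P$. After the Thom isomorphism, the image of $\theta$ is thus the image in $BP_*(B\Gamma)$ of
$$u\,(y-y')^{2M+1}\cap[Y].$$
Here $u\in BP^0(Y)$ is a unit, which absorbs the framing and the choices of Thom classes.

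Cap with $\mu$ and project to $\mathbb RP^\infty\wedge\mathbb RP^\infty$. The error terms in Lemma 4.5 give $BP_*$-multiples of classes of dimension at most 0, and these map to zero. The class $u\chi\cap[Y]$ has dimension 2. Its mod 2 homology class in $P\times P$ is dual to $(yy')^{\kappa-1}$, so it equals $[\mathbb RP^1\times\mathbb RP^1]$. We are left with $v_2^\alpha$ times the generator of $BP_2(\mathbb RP^\infty\wedge\mathbb RP^\infty)$. This is nonzero by Theorem 2.9. ∎

**Proposition 4.7.** *Given $k$ and $r$, there are $N_0>0$ and an even $J_0>0$ such that*
$$a^{N_0}:\{T,D_{r-N_0}\}\to\{T,D_r\}$$
*is zero whenever $m\equiv-2k\pmod{J_0}$.*

*Proof.* As Thom spectra, $Q$, $T$ and $D_l$ are defined for every integer $m$. Take $m=-2k$. Then $T$ has dimension $-2k-3$, while the bottom cell of $\Sigma^{-1}Q$ has dimension $-2k-1$. By Theorem 2.8 and the Milnor sequence, $\varprojlim_j\{T,D_{r-j}\}=0$.

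These groups are finitely generated, and the transition maps have finite image. Hence the image of $\{T,D_{r-N_0}\}$ in $\{T,D_r\}$ is zero for some $N_0$.

The two groups in question are unchanged if $W$ is replaced by a sufficiently large finite skeleton $W_0$. One skeleton works for all $m$, because $\dim T-\operatorname{rank}\gamma_l$ does not depend on $m$. The reduced $J$-group of a connected finite complex is finite [A]. So there is an even $J_0$ such that $J_0V$ over $G$ and $J_0(L_1\oplus L_2)$ over $W_0$ are stably fibre homotopy trivial. Increasing $m$ by $J_0$ then suspends the three spectra, and the map $a^{N_0}$, exactly $2J_0$ times. ∎

### 4.5 The main theorem

We can now combine the upper and lower bounds.

**Theorem 4.8.** *Let $k\ge2$ and $\ell=k-1$.*

1. *For all $n\ge k$, we have $r_{\mathbb F}(n,k)\le2d\ell-d+1$.*
2. *For all $n\ge14k$,*
$$r_{\mathbb C}(n,k)\ge4\ell-2\alpha(\ell)+1,\qquad r_{\mathbb H}(n,k)\ge8\ell-2\alpha(\ell)-1.$$
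3. *If $n\ge14k$ and $[n-2k,n+k]$ contains no power of 2, then $r_{\mathbb R}(n,k)\ge2^{\lceil\log_2k\rceil}$.*
4. *For all $n$ in an infinite arithmetic progression depending on $k$,*
$$r_{\mathbb R}(n,k)\ge2k-32\log_2k-64.$$

*Proof.* Part (1) follows from Theorem 2.4 and Proposition 2.5.

If $r_{\mathbb F}(n,k)\le2s_{\mathbb F}$, then Theorem 3.3 with $r=2s_{\mathbb F}$ contradicts Propositions 4.2 and 4.3. This proves (2). Part (3) follows in the same way from Proposition 4.4.

For (4) we may assume $M>0$, since otherwise the bound is negative by (4.2). Apply Proposition 4.7 with $r=4M+2$. Take any $m\equiv-2k\pmod{J_0}$ so large that $n\ge4k$ and $N\ge N_0$. Such an $m$ is even. If $r_{\mathbb R}(n,k)\le r$, then Theorem 3.3 gives $a^rt=0$, contrary to Proposition 4.6. The bound now follows from (4.2). ∎

## 5 Applications and examples

Let $r_{\mathbb F}(k)=\max_nr_{\mathbb F}(n,k)$. This is the least number of suspensions after which James' retraction exists for every Stiefel manifold of $k$-frames. Theorem 4.8 gives the following.

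**Corollary 5.1.** *For $\mathbb F=\mathbb R$, $\mathbb C$ and $\mathbb H$ we have $r_{\mathbb F}(k)=2dk-O(\log k)$. If $k-1$ is a power of 2, then $r_{\mathbb F}(k)=2d(k-1)-d+1$.*

A splitting of the filtered space $\Sigma^rO_{n,k}$ gives a retraction onto $\Sigma^rQ_{n,k}$. So the lower bounds also apply to the number of suspensions needed for Miller's splitting.

**Example 5.2.** The first exact values are listed below. Over $\mathbb C$ and $\mathbb H$ they are attained for every $n\ge14k$. Over $\mathbb R$ they are attained for a set of $n$ of density one.

| $k$ | 2 | 3 | 5 | 9 | 17 |
|---|---|---|---|---|---|
| $r_{\mathbb R}(k)$ | 2 | 4 | 8 | 16 | 32 |
| $r_{\mathbb C}(k)$ | 3 | 7 | 15 | 31 | 63 |
| $r_{\mathbb H}(k)$ | 5 | 13 | 29 | 61 | 125 |

**Example 5.3.** Let $k=2^j+2$ with $j\ge1$. Then $\ell$ is odd and $\alpha(\ell)=2$, so the lower bound of Theorem 4.8(2) meets the second embedding of Theorem 2.4. Hence $r_{\mathbb C}(n,k)=4k-7$ for all $n\ge14k$. For instance, the Stiefel manifold of 4-frames in $\mathbb C^n$ needs exactly 9 suspensions when $n\ge56$.

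**Remark 5.4.**

1. Some restriction on $n$ is necessary. For example, $U(2)\cong S^1\times S^3$ splits after one suspension, although $r_{\mathbb C}(2)=3$. We do not know whether $r_{\mathbb F}(k,k)$ is asymptotic to $2dk$.
2. Theorem 4.8(3) uses only mod 2 cohomology, and we claim no priority for it where it overlaps with [CP]. The asymptotically sharp bounds for general $k$ are parts (2) and (4).
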